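\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,bbm,hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\dint}{\mathrm d}
\newcommand{\eee}{\mathrm e}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Exact law of the circumradius of the Brownian convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal K$ be the convex hull of a Brownian motion in $\R^d$ up to time $1$. We find the distribution of the radius of the smallest ball containing $\mathcal K$. In the plane, the answer is a single series of Bessel functions. It is a special case of a formula, valid in every dimension, for the probability that a Brownian motion or a Brownian bridge can be covered by a translate of a given smooth convex body. This formula extends the one-dimensional laws of Feller and Kuiper. The proof counts the extremal covering translate according to its points of contact with the path. We deduce sharp small-deviation asymptotics in every dimension. We also show that planar Brownian motion needs on average time $\frac12+\log 2$ to outgrow all unit disks, and that its expected diameter at time $1$ is less than $2$; simulations give about $1.99$.
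\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $(W_t)_{t\geq0}$ be a standard Brownian motion in $\R^d$ with $W_0=0$, and put
\[
    \mathcal K_T:=\conv(W_t:0\leq t\leq T),\qquad \mathcal K:=\mathcal K_1.
\]
For $d=1$, the size of $\mathcal K$ is completely understood. Feller~\cite{Feller} found the law of the length of this interval, and Imhof~\cite{Imhof} studied the time at which the length reaches a given value. The corresponding law for the Brownian bridge is Kuiper's distribution~\cite{Kuiper}.

For $d\geq2$, the exact results on the size of $\mathcal K$ are formulas for low moments. In the plane, the mean perimeter is $\sqrt{8\pi}$~\cite{Takacs} and the mean area is $\pi/2$~\cite{ElBachir}. The mean intrinsic volumes are known in all dimensions~\cite{Eldan,KZ}, and the variance of the perimeter is known in the plane~\cite{Goldman,WadeXu}. Recently, Kabluchko computed the coverage function $x\mapsto\P(x\in\mathcal K)$, first for $d=2$~\cite{Kplanar} and then for all $d$~\cite{Kgeneral}. This is again a first moment, and it is far from determining the law of $\mathcal K$: by~\cite{Kplanar}, a certain random ellipse has the same coverage function.

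To our knowledge, the \emph{distribution} of none of the classical measures of size (volume, surface area, diameter, inradius, circumradius) has been found in any dimension $d\geq2$. For the last three, even the mean has only been estimated. We refer to \cite{McRedmondXu,Jovalekic} for the diameter, to Cygan, Panzo and \v{S}ebek~\cite{CPS} for the circumradius and the inradius, to~\cite{KPS} for recent improvements, and to~\cite{PanzoSocher} for higher dimensions.

\subsection{Main results}
In this paper we determine the law of the circumradius. From now on, $d\geq2$. Let $R_T$ be the radius of the smallest ball containing $\mathcal K_T$, let $R:=R_1$, and let
\[
    \Theta:=\inf\{T\geq0:R_T>1\}
\]
be the time after which no unit ball covers the path. By Brownian scaling, $\Theta$ has the same law as $R^{-2}$. Both laws are therefore determined by the Laplace transform
\[
    L_d(z):=\E\,\eee^{-z^2\Theta/2}=\E\,\eee^{-z^2/(2R^2)},\qquad z>0.
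\]
The one-dimensional prototype is $L_1(z)=\cosh^{-2}z$; see~\cite{Imhof}. In the plane we have the following.

\begin{theorem}[Circumradius of the planar Brownian convex hull]\label{theo:planar}
For every $z>0$,
\[
    L_2(z)=\frac{I_1(z)^2}{I_0(z)^2}\sum_{\ell\in\mathbb Z}(-1)^\ell
    \left(\frac{I_\ell(z)^2}{I_{\ell-1}(z)I_{\ell+1}(z)}-1\right),
\]
where $I_\ell=I_{-\ell}$ is the modified Bessel function of the first kind.
\end{theorem}

This is a special case of a result for general convex bodies. We say that a set \emph{fits into} $D\subset\R^d$ if it is contained in a translate of $D$. Throughout, $D$ is a convex body whose boundary is of class $C^\infty$ and has positive curvature. Let $p_t^D(x,y)$ be the transition density of Brownian motion killed on leaving $D$, extended by zero outside $D$. Write $\partial_a$ for the inner normal derivative at $a\in\partial D$, and define the nonnegative \emph{boundary kernels}
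\[
    q_t(a):=\frac1{\sqrt2}\,\partial_a\int_D p_t^D(a,y)\,\dint y,
    \qquad
    h_t(a,b):=\frac12\,\partial_a\partial_b\,p_t^D(a,b),
    \qquad a,b\in\partial D.
\]
Convolution in the time variable is denoted by $(f*g)(T)=\int_0^Tf_t\,g_{T-t}\,\dint t$.

We also need geometric weights. Let $u(a)$ be the outer unit normal at $a\in\partial D$. Let $S(a)$ be the differential of $u$ at $a$, extended to a symmetric map of $\R^d$ by $S(a)u(a)=0$. For $1\leq k\leq d$ and $\ba=(a_1,\dots,a_k)\in(\partial D)^k$, let $U$ be the matrix with columns $u(a_1),\dots,u(a_k)$, and put
\begin{equation}\label{eq:omega}
    \omega_k(\ba):=\det(U^{\mathsf T}U)\int_{(0,\infty)^k}\gamma(Uc)\,
    {\det}_{U^\perp}\Bigl(\sum_{i=1}^kc_iS(a_i)\Bigr)\,\dint c.
\end{equation}
Here $\gamma$ is the standard Gaussian density on $\R^d$, and $\det_{U^\perp}$ is the determinant of a quadratic form restricted to the orthogonal complement of the columns of $U$. We set $\omega_k=0$ if the columns are linearly dependent. The function $\omega_k$ is nonnegative and symmetric. For $k=d$ it equals $|\det U|$ times the solid angle of the cone spanned by the normals, where the full space has angle $1$.

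Finally, let $\mathcal K_T^{\mathrm{br}}$ be the convex hull of a Brownian bridge in $\R^d$ from $0$ to $0$ on $[0,T]$.

\begin{theorem}[Covering the Brownian convex hull by a translate]\label{theo:general}
For every $d\geq2$, every $D$ as above and every $T>0$,
\begin{align*}
    \P(\mathcal K_T\text{ fits into }D)
    &=\sum_{k=1}^d\int_{(\partial D)^k}\omega_k(\ba)\,
    \bigl(q(a_1)*h(a_1,a_2)*\dots*h(a_{k-1},a_k)*q(a_k)\bigr)(T)\,\dint\ba,\\
    \P(\mathcal K_T^{\mathrm{br}}\text{ fits into }D)
    &=(2\pi T)^{d/2}\sum_{k=1}^d\frac Tk\int_{(\partial D)^k}\omega_k(\ba)\,
    \bigl(h(a_1,a_2)*\dots*h(a_{k-1},a_k)*h(a_k,a_1)\bigr)(T)\,\dint\ba,
\end{align*}
where $\dint\ba$ is the product of the surface measures.
\end{theorem}

For $k=1$ the two convolutions are $q(a_1)*q(a_1)$ and $h(a_1,a_1)$. If one takes $d=1$, so that $\partial D$ consists of two points and $\omega_1=\frac12$, the two formulas become the laws of Feller and Kuiper.

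For the unit ball, all ingredients are explicit. In this case $u(a)=a$, and the last determinant in~\eqref{eq:omega} equals $(c_1+\dots+c_k)^{d-k}$. Let $\sigma_d$ be the surface area of $\Sph$, and put
\[
    m_\ell=m_\ell(z):=\frac{z\,I_{\ell+d/2}(z)}{I_{\ell+d/2-1}(z)},\qquad \ell=0,1,2,\dots.
\]
Let $G_z$ be the integrable rotation-invariant kernel on $\Sph$ which multiplies the spherical harmonics of degree $\ell$ by $m_\ell(z)$ (it exists by Lemma~\ref{lem:ball}), and let $G_0:=0$. Define
\begin{equation}\label{eq:Hz}
    H_z(a,b):=\frac{2}{\sigma_d\|a-b\|^d}-G_z(a,b),\qquad z\geq0.
\end{equation}
We write $H_z(\theta)$ for the value of this kernel at two points forming the angle $\theta$.

\begin{theorem}[Circumradius in arbitrary dimension]\label{theo:ball}
For every $d\geq2$ and $z>0$,
\begin{equation}\label{eq:ball}
    1-L_d(z)=\frac{I_{d/2}(z)^2}{I_{d/2-1}(z)^2}
    \left(1+\sum_{k=2}^d\int_{(\Sph)^k}\omega_k(\ba)\prod_{i=1}^{k-1}H_z(a_i,a_{i+1})\,\dint\ba\right).
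\end{equation}
In particular, for $d=3$,
\begin{equation}\label{eq:three}
    1-L_3(z)=\Bigl(\coth z-\frac{z}{\sinh^2z}\Bigr)^2-\Bigl(\coth z-\frac1z\Bigr)^2J(z),
\end{equation}
where, with $\eta_z(\dint\theta):=2\pi H_z(\theta)\sin\theta\,\dint\theta$ on $(0,\pi)$,
\[
    J(z):=2\iint_{\theta_1+\theta_2>\pi}\bigl(1+\cos(\theta_1+\theta_2)\bigr)\,\eta_z(\dint\theta_1)\,\eta_z(\dint\theta_2).
\]
\end{theorem}

The three theorems are proved in Section~\ref{sec:main}. The proof rests on the fact that the covering translations form a convex set, and it does not give the law of the diameter or of the area.

\medskip
Several ideas in the proof have earlier sources. Daniels~\cite{Daniels} found the law of the covering circle of a finite Gaussian sample by distinguishing its possible configurations of contact points. Counting a convex set by its lowest point is a standard device of stochastic geometry; see~\cite{SchneiderWeil}. Eldan~\cite{Eldan} studied $\mathcal K$ by sampling the path at Poisson times. The idea of writing an indicator as a count of tangencies and applying a change of variables was used for the coverage function in~\cite{Kplanar}, which was the starting point of this work.

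\subsection{Consequences and asymptotics}\label{subsec:consequences}
The next three results are proved in Section~\ref{sec:consequences}. Bounds on $\E\,\Theta$ were obtained in~\cite{CPS,PanzoSocher}. In low dimensions, its exact value turns out to be simple.

\begin{proposition}[Time needed to outgrow the unit ball]\label{prop:moments}
For $d=2$,
\[
    \E\,\Theta=\frac12+\log2,\qquad \operatorname{Var}\Theta=\frac{\pi^2}{12}-(\log2)^2.
\]
For $d=3$, we have $\E\,\Theta=(\pi^2-2)/9$.
\end{proposition}

The best bounds known to us for the expected diameter in the plane are
\[
    1.856\leq\E\diam\mathcal K\leq2.355;
\]
see \cite{Jovalekic,KPS} and~\cite{McRedmondXu}, respectively. The simulations in~\cite{McRedmondXu} give about $1.99$. Theorem~\ref{theo:planar} brings the upper bound to within about half a percent of this value.

\begin{proposition}[Expected circumradius and expected diameter]\label{prop:diameter}
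For all $d\geq2$ and $p>0$,
\[
    \E R^p=\frac{2^{1-p/2}}{\Gamma(p/2)}\int_0^\infty z^{p-1}L_d(z)\,\dint z.
\]
For $d=2$ we have $\E R<1$, and consequently $\E\diam\mathcal K<2$.
\end{proposition}

Numerically, $\E R\approx0.999$ for $d=2$.

We turn to long times. Let $\lambda_1$ be the lowest Dirichlet eigenvalue of $-\frac12\Delta$ in $D$, and let $\phi>0$ be its eigenfunction with $\int_D\phi^2=1$. The probability of staying in a fixed translate of $D$ is of order $\eee^{-\lambda_1T}$. Allowing the translate to depend on the path gains exactly a factor of order $T^d$.

\begin{proposition}[Long-time covering probabilities]\label{prop:long}
Put
\[
    A_D:=\frac1{d!}\int_{(\partial D)^d}\omega_d(\ba)\prod_{i=1}^d\frac{(\partial_{a_i}\phi(a_i))^2}{2}\,\dint\ba\in(0,\infty).
\]
Then, as $T\to\infty$,
\begin{align*}
    \P(\mathcal K_T\text{ fits into }D)&=\Bigl(\int_D\phi\Bigr)^2A_D\,T^d\eee^{-\lambda_1T}\bigl(1+O(1/T)\bigr),\\
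    \P(\mathcal K_T^{\mathrm{br}}\text{ fits into }D)&=(2\pi T)^{d/2}A_D\,T^d\eee^{-\lambda_1T}\bigl(1+O(1/T)\bigr).
\end{align*}
If $D$ is the unit ball and $j$ is the first positive zero of the Bessel function $J_{d/2-1}$, then
\[
    \lambda_1=\frac{j^2}2,\qquad \Bigl(\int_D\phi\Bigr)^2=\frac{2\sigma_d}{j^2},\qquad
    A_D=\frac{j^{2d}\,\Gamma(\frac d2)^d}{2^d\,d!\,\sqrt\pi\,\Gamma(\frac{d+1}2)^{d-1}}.
\]
\end{proposition}

\begin{example}
Let $d=2$, so that $j=2.4048\ldots$, and let $R^{\mathrm{br}}$ be the circumradius of $\mathcal K_1^{\mathrm{br}}$. With $T=\varepsilon^{-2}$ we obtain, as $\varepsilon\downarrow0$,
\[
    \P(R\leq\varepsilon)\sim\frac{j^2}{\varepsilon^4}\,\eee^{-j^2/(2\varepsilon^2)},
    \qquad
    \P(R^{\mathrm{br}}\leq\varepsilon)\sim\frac{j^4}{2\varepsilon^6}\,\eee^{-j^2/(2\varepsilon^2)}.
\]
\end{example}

\section{Covering probabilities of Brownian motion and Brownian bridge convex hulls}\label{sec:main}

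\subsection{Introduction}
We may assume that $0\in\operatorname{int}D$. For a nonempty compact set $Y\subset\R^d$, let
\[
    Z(Y):=\{x\in\R^d:Y\subset x+D\}=\bigcap_{y\in Y}(y-D).
\]
This set is compact and convex, and it is nonempty exactly when $Y$ fits into $D$. There are four steps.
\begin{itemize}
    \item For finite $Y$, we detect the event $Z(Y)\neq\varnothing$ by counting the lowest point of $Z(Y)$ in a Gaussian direction. That point is determined by at most $d$ contacts between $Y$ and the translated boundary.
    \item We apply this to the path sampled at Poisson times of rate $n$. The result is an exact formula in terms of Brownian motion killed at rate $n$ outside $D$.
    \item We let $n\to\infty$. The limiting kernels are singular on the diagonal, and the integrability needed to pass to the limit comes from the formula itself, whose left-hand side is at most $1$.
    \item We evaluate the result for the ball.
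\end{itemize}
Constants $C\in(0,\infty)$ may change from line to line, but never depend on $n$ or on the boundary points. The standard facts that we use are stated in Appendix~\ref{sec:appendix}.

\subsection{A counting formula for finite sets}
For $1\leq k\leq d$, consider the map
\[
    \Psi_k(x,\ba,c):=(x+a_1,\dots,x+a_k,\,Uc)\in(\R^d)^k\times\R^d,
\]
defined for $x\in\R^d$, $c\in(0,\infty)^k$, and those $\ba\in(\partial D)^k$ whose normals are linearly independent. Its domain and its target have the same dimension. We call a pair $(\by,\xi)$, where $\by=(y_1,\dots,y_k)$, \emph{critical} if it lies in the image of $\Psi_k$.

\begin{lemma}[Parametrization of critical pairs]\label{lem:jacobian}
If $(\by,\xi)=\Psi_k(x,\ba,c)$, then $x$ is the unique minimizer of $\langle\,\cdot\,,\xi\rangle$ on $Z(\{y_1,\dots,y_k\})$. The map $\Psi_k$ is injective, and the absolute value of its Jacobian is
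\[
    \det(U^{\mathsf T}U)\;{\det}_{U^\perp}\Bigl(\sum_{i=1}^kc_iS(a_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Write $u_i=u(a_i)$ and $S_i=S(a_i)$. Let $x'\neq x$ belong to $Z(\{y_1,\dots,y_k\})$. Then $y_i-x'$ is a point of $D$ different from $a_i=y_i-x$, so strict convexity gives $\langle x'-x,u_i\rangle>0$. Multiplying by $c_i$ and summing proves the first claim. Hence $(\by,\xi)$ determines $x$, then $\ba$, and then $c$.

The differential of $\Psi_k$ is given by $\dot y_i=\dot x+\dot a_i$ and $\dot\xi=\sum_ic_iS_i\dot a_i+U\dot c$, where $\dot a_i\in u_i^\perp$. Replace $\dot a_i$ by the orthogonal projection $w_i$ of $\dot x+\dot a_i$ onto $u_i^\perp$. This change of variables has determinant one. With $A:=\sum_ic_iS_i$ we get
\[
    \dot y_i=w_i+\langle\dot x,u_i\rangle u_i,\qquad \dot\xi=\sum_ic_iS_iw_i-A\dot x+U\dot c.
\]
Up to sign, the Jacobian is therefore the determinant of $(\dot x,\dot c)\mapsto(U^{\mathsf T}\dot x,\,-A\dot x+U\dot c)$. Split $\dot x$ and $\dot\xi$ into their components in $E:=\operatorname{span}(u_1,\dots,u_k)$ and in $E^\perp$. The last map becomes block triangular. Its diagonal blocks are $U^{\mathsf T}:E\to\R^k$, the compression of $-A$ to $E^\perp$, and $U:\R^k\to E$. The first and the third each contribute $\det(U^{\mathsf T}U)^{1/2}$.
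\end{proof}

For a critical pair, we denote the point $x$ by $x(\by,\xi)$.

\begin{lemma}[Counting the lowest point]\label{lem:count}
Let $m\geq1$. For Lebesgue-a.e.\ $(y_1,\dots,y_m,\xi)\in(\R^d)^{m+1}$, the set $Y=\{y_1,\dots,y_m\}$ satisfies
\[
    \ind\{Z(Y)\neq\varnothing\}=\sum_{\substack{I\subset\{1,\dots,m\}\\1\leq|I|\leq d}}
    \ind\bigl\{(\by_I,\xi)\text{ is critical and }Y\subset x(\by_I,\xi)+D\bigr\},
\]
where $\by_I=(y_i)_{i\in I}$.
\end{lemma}

\begin{proof}
The function $r(Y):=\inf\{r\geq0:Y\text{ fits into }rD\}$ is positively homogeneous of degree one in $(y_1,\dots,y_m)$, so $\{r(Y)=1\}$ is a null set. By Fubini's theorem, so is the set on which $y_l\in x(\by_I,\xi)+\partial D$ for some $I$ with $(\by_I,\xi)$ critical and some $l\notin I$. We discard these two sets, together with $\{\xi=0\}$.

Suppose that $I$ contributes to the sum. By Lemma~\ref{lem:jacobian}, $x=x(\by_I,\xi)$ is the unique minimizer of $\langle\,\cdot\,,\xi\rangle$ on $Z(Y)$. Moreover, $I=\{i:y_i\in x+\partial D\}$. Thus at most one $I$ contributes, and none does if $Z(Y)$ is empty.

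Now let $Z(Y)\neq\varnothing$. Then $r(Y)<1$, so the bodies $y_i-D$ have a common interior point. At every point of their intersection, the normal cone is then the sum of the individual normal cones \cite[Corollary~23.8.1]{Rockafellar}. Let $x$ minimize $\langle\,\cdot\,,\xi\rangle$ on $Z(Y)$. It follows that $\xi$ is a nonnegative combination of the vectors $u(y_i-x)$ with $y_i\in x+\partial D$. By Carath\'eodory's theorem, $\xi$ is a strictly positive combination of a linearly independent subfamily. The index set of this subfamily contributes to the sum.
\end{proof}

\subsection{The sampled path}
Let $p_t^n(x,y)$ be the transition density of Brownian motion killed at rate $n$ outside $D$. It equals the Gaussian density $p_t(x,y)$ multiplied by the expectation of $\exp(-n\cdot\text{time spent outside }D)$ for the Brownian bridge from $x$ to $y$ of duration $t$. In particular, it is symmetric and continuous in $(x,y)$. As $n\to\infty$, it decreases to $p_t^D(x,y)$, because a Brownian path which touches $\partial D$ leaves $D$. By Dini's theorem, the convergence is locally uniform in $(x,y)$. For $a,b\in\partial D$, put
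\[
    \mu^n_{t,a}(\dint x):=\sqrt n\,p_t^n(a,x)\,\dint x,\qquad q_t^n(a):=\mu^n_{t,a}(\R^d),\qquad h_t^n(a,b):=n\,p_t^n(a,b).
\]

Let $\Pi_n$ be a Poisson process of rate $n$ on $(0,T)$, independent of the path. Let $Y_n$ be the set of positions of the Brownian motion, or of the bridge, at the times in $\Pi_n$.

\begin{lemma}[Exact formula for the sampled path]\label{lem:sampled}
Both formulas of Theorem~\ref{theo:general} hold if the left-hand side is replaced by $\P(Y_n\neq\varnothing,\ Y_n\text{ fits into }D)$, and $q,h$ are replaced by $q^n,h^n$.
\end{lemma}

\begin{proof}
Consider Brownian motion first, and let $\xi$ be an independent standard Gaussian vector in $\R^d$. Given $\Pi_n$, the sampled positions and $\xi$ have a joint density, so Lemma~\ref{lem:count} applies almost surely. Given $W$, the probability that $Y_n\subset x+D$ is $\exp(-n\int_0^T\ind\{W_s\notin x+D\}\,\dint s)$. Put $\mathbf W=(W_{s_1},\dots,W_{s_k})$. By the Mecke formula (Lemma~\ref{lem:mecke}), the sets $I$ of size $k$ contribute
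\[
    n^k\int_{0<s_1<\dots<s_k<T}\E\Bigl[\ind\{(\mathbf W,\xi)\text{ is critical}\}\,
    \eee^{-n\int_0^T\ind\{W_s\notin x(\mathbf W,\xi)+D\}\,\dint s}\Bigr]\,\dint s_1\cdots\dint s_k.
\]
We condition on $(\mathbf W,\xi)=(\by,\xi)$, use the Markov property, and substitute $(\by,\xi)=\Psi_k(x,\ba,c)$. By Lemma~\ref{lem:jacobian}, the integral over $c$ produces $\omega_k(\ba)$, and the expectation becomes
\[
    \int_{(\partial D)^k}\omega_k(\ba)\int_{\R^d}p^n_{s_1}(-x,a_1)\prod_{i=1}^{k-1}p^n_{s_{i+1}-s_i}(a_i,a_{i+1})
    \Bigl(\int_{\R^d}p^n_{T-s_k}(a_k,y)\,\dint y\Bigr)\dint x\,\dint\ba.
\]
Integrating over $x$ and writing $n^k=\sqrt n\cdot n^{k-1}\cdot\sqrt n$ gives the first formula.

For the bridge, the integral over $y$ is replaced by $(2\pi T)^{d/2}p^n_{T-s_k}(a_k,-x)$. Integration over $x$ merges this factor with the first one into $(2\pi T)^{d/2}p^n_{t_k}(a_k,a_1)$, where $t_k:=T-s_k+s_1$. Put $t_i:=s_{i+1}-s_i$ for $i<k$. For fixed $t_1,\dots,t_k$ with sum $T$, the variable $s_1$ ranges over $(0,t_k)$, which gives a factor $t_k$. The remaining integrand is invariant under simultaneous cyclic shifts of the $a_i$ and the $t_i$. Hence $t_k$ can be replaced by $T/k$.
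\end{proof}

\subsection{Convergence of the boundary kernels}

\begin{lemma}[Uniform bounds]\label{lem:bounds}
For all $n\geq1$, $t>0$ and $a,b\in\partial D$,
\begin{equation}\label{eq:expmoment}
    \int_{\R^d}\eee^{\|x-a\|^2/(4t)}\,\mu^n_{t,a}(\dint x)\leq Ct^{-1/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:upper}
    q_t^n(a)\leq Ct^{-1/2},\qquad h_t^n(a,b)\leq Ct^{-d/2-1}\eee^{-\|a-b\|^2/(4t)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_s:=\langle W_s,u(a)\rangle$. By convexity, $a+W_s\notin D$ whenever $X_s>0$. Let $g$ be the last zero of $X$ before time $t$. We keep only the killing that occurs before $g$ while $X>0$, and apply Lemma~\ref{lem:lastzero}. The $d-1$ components of $W$ orthogonal to $u(a)$ are independent of $X$ and contribute a factor $\sqrt2$ each. The factor $\eee^{X_t^2/(4t)}$ has conditional expectation at most $2$. Thus the left-hand side of~\eqref{eq:expmoment} is at most
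\[
    2^{(d+1)/2}\sqrt n\;\E\,\frac{1-\eee^{-ng}}{ng}\leq 2^{(d+1)/2}\sqrt n\int_0^1\P\Bigl(g<\frac1{nw}\Bigr)\dint w.
\]
The arcsine law gives $\P(g<s)\leq\sqrt{s/t}$. This proves~\eqref{eq:expmoment} and the bound on $q^n_t$.

Next, put $s=t/3$. By the semigroup property,
\begin{equation}\label{eq:threeparts}
    h_t^n(a,b)=\iint p_s^n(x,y)\,\mu^n_{s,a}(\dint x)\,\mu^n_{s,b}(\dint y).
\end{equation}
Since $\|a-b\|^2\leq3(\|x-a\|^2+\|x-y\|^2+\|y-b\|^2)$, we have
\[
    p_s^n(x,y)\leq(2\pi s)^{-d/2}\,\eee^{-\|a-b\|^2/(12s)}\,\eee^{\|x-a\|^2/(4s)}\,\eee^{\|y-b\|^2/(4s)}.
\]
Two applications of~\eqref{eq:expmoment} complete the proof.
\end{proof}

\begin{lemma}[Limits of the kernels]\label{lem:limit}
For all $t>0$ and $a,b\in\partial D$, we have $q_t^n(a)\to q_t(a)$ and $h_t^n(a,b)\to h_t(a,b)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
It suffices to show the weak convergence of finite measures
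\begin{equation}\label{eq:weak}
    \mu^n_{t,a}(\dint x)\longrightarrow\tfrac1{\sqrt2}\,\partial_ap_t^D(a,x)\,\dint x.
\end{equation}
Indeed, the total masses then give the claim for $q$. The claim for $h$ follows from~\eqref{eq:threeparts}, because the functions $p_s^n$ are uniformly bounded and converge to $p_s^D$ locally uniformly.

\medskip\noindent\emph{Part 1.} We first treat one particular test function. Let $\rho:\R^d\to\R$ be smooth and bounded, with bounded derivatives, positive in the interior of $D$ and negative outside $D$. We require that $\rho$ is the signed distance to $\partial D$ in a neighborhood of $\partial D$, and that $|\rho|$ is bounded away from zero elsewhere. Put $\kappa:=\sqrt{2n}$ and
\[
    F(r):=r+\kappa^{-1}\quad(r\geq0),\qquad F(r):=\kappa^{-1}\eee^{\kappa r}\quad(r<0).
\]
Then $F'$ is Lipschitz, $0<F'\leq1$, and $\frac12F''(r)=n\ind_{\{r<0\}}F(r)$ for $r\neq0$. Hence, off $\partial D$,
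\[
    \bigl(\tfrac12\Delta-n\ind_{D^c}\bigr)F(\rho)=\tfrac12F'(\rho)\Delta\rho+\tfrac12F''(\rho)\bigl(\|\nabla\rho\|^2-1\bigr).
\]
The right-hand side is bounded uniformly in $n$: its last term vanishes near $\partial D$, and elsewhere $F''(\rho)\leq\kappa\eee^{-\kappa/C}$. It\^o's formula and~\eqref{eq:upper} give, for $\delta>0$,
\[
    \Bigl|\int F(\rho)\,\dint\mu^n_{\delta,a}-\frac{\sqrt n}{\kappa}\Bigr|\leq C\int_0^\delta q_s^n(a)\,\dint s\leq C\sqrt\delta.
\]
Let $\rho^+:=\max(\rho,0)$. Since $|F(\rho)-\rho^+|\leq\kappa^{-1}$, we conclude that
\begin{equation}\label{eq:rho}
    \limsup_{n\to\infty}\Bigl|\int\rho^+\,\dint\mu^n_{\delta,a}-\frac1{\sqrt2}\Bigr|\leq C\sqrt\delta.
\end{equation}

\medskip\noindent\emph{Part 2.} Let $f$ be bounded and continuous, and put $f_s(x):=\int p_s^D(x,y)f(y)\,\dint y$. Fix $0<\delta<t/2$. By~\eqref{eq:expmoment}, the measures $\mu^n_{\delta,a}$ are tight and have bounded mass. The functions $\int p^n_{t-\delta}(\,\cdot\,,y)f(y)\,\dint y$ are uniformly bounded and converge to $f_{t-\delta}$ locally uniformly. By the semigroup property,
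\[
    \int f\,\dint\mu^n_{t,a}=\int f_{t-\delta}\,\dint\mu^n_{\delta,a}+o(1),\qquad n\to\infty.
\]
The functions $f_s$, $t/2\leq s\leq t$, are uniformly smooth on $D$, and vanish on $\partial D$ and outside $D$. Taylor's formula at $a$ therefore gives
\[
    \bigl|f_{t-\delta}(x)-\partial_af_{t-\delta}(a)\,\rho^+(x)\bigr|\leq C\|x-a\|^2,\qquad x\in\R^d,
\]
where $C$ depends on $f$ and $t$ but not on $\delta$. By~\eqref{eq:expmoment}, the $\mu^n_{\delta,a}$-integral of $\|x-a\|^2$ is at most $C\sqrt\delta$. Together with~\eqref{eq:rho}, this yields
\[
    \limsup_{n\to\infty}\Bigl|\int f\,\dint\mu^n_{t,a}-\tfrac1{\sqrt2}\,\partial_af_{t-\delta}(a)\Bigr|\leq C\sqrt\delta.
\]
Letting $\delta\downarrow0$ proves~\eqref{eq:weak}.
\end{proof}

In particular, the bounds~\eqref{eq:upper} also hold for $q$ and $h$.

\subsection{Proof of Theorem~\ref{theo:general}}
The integral over $t\in(0,\infty)$ of the bound on $h_t^n(a,b)$ in~\eqref{eq:upper} is a constant multiple of $\|a-b\|^{-d}$, which is not integrable over $\partial D$. The next lemma shows that the weights compensate for this. Put
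\[
    \Lambda_k(\ba):=\prod_{i=1}^{k-1}\|a_i-a_{i+1}\|^{-d}.
\]

\begin{lemma}[Integrability]\label{lem:integrable}
For $1\leq k\leq d$, the function $\omega_k\Lambda_k$ is integrable over $(\partial D)^k$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:sampled} and~\ref{lem:limit} and Fatou's lemma, for every $T>0$,
\[
    \int_{(\partial D)^k}\omega_k(\ba)\bigl(q(a_1)*h(a_1,a_2)*\dots*h(a_{k-1},a_k)*q(a_k)\bigr)(T)\,\dint\ba\leq1.
\]
Integrate over $T\in(0,k+1)$, and retain only the region in which each of the $k+1$ time variables is less than $1$. This gives
\[
    \int_{(\partial D)^k}\omega_k(\ba)\Bigl(\int_0^1q_t(a_1)\,\dint t\Bigr)\Bigl(\int_0^1q_t(a_k)\,\dint t\Bigr)
    \prod_{i=1}^{k-1}\Bigl(\int_0^1h_t(a_i,a_{i+1})\,\dint t\Bigr)\dint\ba\leq k+1.
\]
The lower bound of Lemma~\ref{lem:heat} implies $\int_0^1q_t(a)\,\dint t\geq1/C$ and
\[
    \int_0^1h_t(a,b)\,\dint t\geq\frac1C\int_0^1t^{-d/2-1}\eee^{-C\|a-b\|^2/t}\,\dint t\geq\frac{1}{C'\|a-b\|^d},
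\]
where the last step uses that $D$ is bounded.
\end{proof}

We now let $n\to\infty$ in Lemma~\ref{lem:sampled}. Couple the processes $\Pi_n$ so that they increase with $n$. Their union is almost surely dense in $(0,T)$, so the compact sets $Z(Y_n)$ decrease to $Z(\mathcal K_T)$. The latter is nonempty if and only if all of the former are. Hence the left-hand side converges to $\P(\mathcal K_T\text{ fits into }D)$, and likewise for the bridge.

On the right-hand side, write each convolution as an integral over a simplex of time variables with sum $T$. The integrands converge pointwise by Lemma~\ref{lem:limit}, and we dominate them using~\eqref{eq:upper}. For Brownian motion, the convolution of the two factors $t^{-1/2}$ is the constant $\pi$. So the time integral of the dominating function is at most $C\omega_k\Lambda_k$.

For the bridge, at least one of the $k$ time variables is at least $T/k$, and the corresponding factor is bounded by a constant depending on $T$. Integrating the other variables over $(0,\infty)$ gives a multiple of $\omega_k$ times a cyclic shift of $\Lambda_k$. Since $\omega_k$ is symmetric, Lemma~\ref{lem:integrable} justifies dominated convergence in both cases. \qed

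\subsection{Proof of Theorem~\ref{theo:ball}}
From now until the end of this section, $D$ is the unit ball.

\begin{lemma}[Boundary kernels of the ball]\label{lem:ball}
The kernel $G_z$ exists and is nonnegative. For $z>0$ and almost all $a,b\in\Sph$,
\[
    \int_0^\infty\eee^{-z^2t/2}q_t(a)\,\dint t=\frac{\sqrt2\,m_0(z)}{z^2},\qquad
    \int_0^\infty\eee^{-z^2t/2}h_t(a,b)\,\dint t=H_z(a,b).
\]
The second formula also holds for $z=0$.
\end{lemma}

\begin{proof}
Let $\nu=d/2-1$, and let $j_{\ell,1}<j_{\ell,2}<\dots$ be the positive zeros of $J_{\ell+\nu}$. The normalized Dirichlet eigenfunctions of $-\frac12\Delta$ are
\[
    \psi(ra)=\frac{\sqrt2\,r^{-\nu}J_{\ell+\nu}(j_{\ell,i}\,r)}{|J_{\ell+\nu}'(j_{\ell,i})|}\,\mathcal Y(a),
\]
where $\mathcal Y$ runs through an orthonormal basis of the spherical harmonics of degree $\ell$. The eigenvalue is $j_{\ell,i}^2/2$, and
\begin{equation}\label{eq:eigen}
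    \partial_a\psi(a)=\pm\sqrt2\,j_{\ell,i}\,\mathcal Y(a),\qquad \int_D\psi=j_{\ell,i}^{-2}\int_{\Sph}\partial_a\psi(a)\,\dint a,
\end{equation}
the second identity being Green's formula. The eigenfunction expansion of $p_t^D$ gives
\[
    q_t(a)=\sqrt2\sum_{i\geq1}\eee^{-j_{0,i}^2t/2},\qquad
    \int_{\Sph}h_t(a,b)\mathcal Y(b)\,\dint b=\mathcal Y(a)\sum_{i\geq1}j_{\ell,i}^2\,\eee^{-j_{\ell,i}^2t/2}.
\]
The formula for $q$ follows from~\eqref{eq:mittag}. Next, the nonnegative kernel $\int_0^\infty(1-\eee^{-z^2t/2})h_t\,\dint t$ multiplies $\mathcal Y$ by
\[
    \sum_{i\geq1}\Bigl(2-\frac{2j_{\ell,i}^2}{j_{\ell,i}^2+z^2}\Bigr)=m_\ell(z).
\]
For $\ell=0$ this follows from Tonelli's theorem and shows that the kernel is integrable. For the other $\ell$ we can then use Fubini's theorem. So this kernel is $G_z$.

Finally, $\frac12\int_0^\infty\partial_bp_t^D(x,b)\,\dint t$ is the Poisson kernel $(1-\|x\|^2)/(\sigma_d\|x-b\|^d)$. We take its inner normal derivative at $a\neq b$; Lemma~\ref{lem:heat} allows us to do so under the integral sign. This gives $\int_0^\infty h_t(a,b)\,\dint t=H_0(a,b)$.
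\end{proof}

With $\lambda=z^2/2$ we have $1-L_d(z)=\lambda\int_0^\infty\eee^{-\lambda T}\P(R_T\leq1)\,\dint T$. Insert Theorem~\ref{theo:general}. The convolutions turn into products, and the two factors $q$ contribute $\lambda\cdot2m_0^2/z^4=m_0^2/z^2$. By polar coordinates, $\int_{\Sph}\omega_1=1$. This proves~\eqref{eq:ball}.

Let $d=3$, and put
\[
    M:=\int_0^\pi(1-\cos\theta)\,\eta_z(\dint\theta)=1+m_1-m_0.
\]
The second equality holds because the first term of~\eqref{eq:Hz} contributes $1$, while the spherical harmonics $1$ and $\cos\theta$ have degrees $0$ and $1$.

\medskip\noindent\emph{The term $k=2$.} Let $\theta$ be the angle between $a_1$ and $a_2$. Write $c_1a_1+c_2a_2$ in polar coordinates $(r,\beta)$, measuring $\beta$ from the bisector. Then $c_1+c_2=r\cos\beta/\cos(\theta/2)$ and $\dint c=r\,\dint r\,\dint\beta/\sin\theta$. Hence
\[
    \omega_2(a_1,a_2)=\frac{\sin\theta}{4\pi}\int_{-\theta/2}^{\theta/2}\frac{\cos\beta}{\cos(\theta/2)}\,\dint\beta=\frac{1-\cos\theta}{2\pi}.
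\]
So this term equals $2M$.

\medskip\noindent\emph{The term $k=3$.} Let $\theta_1$ and $\theta_2$ be the sides of the spherical triangle $a_1a_2a_3$ which meet at $a_2$, and let $\beta\in(0,\pi)$ be the angle between them. Put $s:=\tan(\theta_1/2)\tan(\theta_2/2)$. By spherical trigonometry, the area of the triangle is $2\arg(1+s\eee^{\mathrm i\beta})$. Also, $|\det U|=\sin\theta_1\sin\theta_2\sin\beta$. Averaging over $\beta$, we see that the term equals
\[
    \iint\sin\theta_1\sin\theta_2\left(\frac2\pi\int_0^\pi\sin\beta\,\arg(1+s\eee^{\mathrm i\beta})\,\dint\beta\right)\eta_z(\dint\theta_1)\,\eta_z(\dint\theta_2).
\]
For $s<1$, the power series of the logarithm shows that the expression in brackets equals $s$. For $s>1$, which means $\theta_1+\theta_2>\pi$, we use $\arg(1+s\eee^{\mathrm i\beta})=\beta-\arg(1+s^{-1}\eee^{\mathrm i\beta})$ and obtain $2-s^{-1}$. Now
\begin{align*}
    s\,\sin\theta_1\sin\theta_2&=(1-\cos\theta_1)(1-\cos\theta_2),\\
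    (s+s^{-1}-2)\sin\theta_1\sin\theta_2&=2\bigl(1+\cos(\theta_1+\theta_2)\bigr).
\end{align*}
Thus the term equals $M^2-J(z)$.

\medskip
Altogether,
\begin{equation}\label{eq:threeM}
    1-L_3(z)=\frac{m_0^2}{z^2}\bigl((1+M)^2-J(z)\bigr).
\end{equation}
Here $m_0=z\coth z-1$, and $m_1=z^2/m_0-3$ by~\eqref{eq:recurrence}. These give $m_0(1+M)/z=\coth z-z/\sinh^2z$, which proves~\eqref{eq:three}. \qed

\subsection{Proof of Theorem~\ref{theo:planar}}
Let $d=2$, and let $\alpha\in(-\pi,\pi)$ be the signed angle between $a_1$ and $a_2$. Then $\omega_2=\alpha\sin\alpha/(2\pi)$ and $H_0(\alpha)=1/(4\pi\sin^2(\alpha/2))$. By~\eqref{eq:ball},
\[
    1-L_2(z)=\frac{I_1(z)^2}{I_0(z)^2}\,\Sigma(z),\qquad \Sigma(z):=1+\int_{-\pi}^\pi\alpha\sin\alpha\,\bigl(H_0(\alpha)-G_z(\alpha)\bigr)\,\dint\alpha.
\]
The kernel $H_0$ contributes $\frac1\pi\int_0^\pi\alpha\cot(\alpha/2)\,\dint\alpha=2\log2$. For $G_z$, we multiply the Fourier series of $\alpha$ by $\sin\alpha$:
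\[
    \alpha\sin\alpha=\sum_{\ell\geq1}\frac{(-1)^{\ell-1}}\ell\bigl(\cos(\ell-1)\alpha-\cos(\ell+1)\alpha\bigr).
\]
The partial sums are uniformly bounded and $G_z$ is integrable, so we may integrate term by term. Since $2\log2=2\sum_{\ell\geq1}(-1)^{\ell-1}/\ell$, we obtain
\begin{equation}\label{eq:Sigma}
    \Sigma(z)=1+\sum_{\ell\geq1}\frac{(-1)^{\ell-1}}\ell\bigl(2+m_{\ell+1}-m_{\ell-1}\bigr).
\end{equation}
By~\eqref{eq:recurrence}, both $m_\ell(2\ell+2+m_{\ell+1})$ and $m_{\ell-1}(2\ell+m_\ell)$ equal $z^2$. Therefore
\[
    2+m_{\ell+1}-m_{\ell-1}=2\ell\Bigl(\frac{m_{\ell-1}}{m_\ell}-1\Bigr)=2\ell\left(\frac{I_\ell(z)^2}{I_{\ell-1}(z)I_{\ell+1}(z)}-1\right).
\]
Thus the terms with $\ell\neq0$ of the series in Theorem~\ref{theo:planar} add up to $1-\Sigma(z)$. The term with $\ell=0$ is $I_0(z)^2/I_1(z)^2-1$, and the theorem follows. \qed

\medskip
For later use, we collect the coefficients of each $m_\ell$ in~\eqref{eq:Sigma}. This gives the absolutely convergent form
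\begin{equation}\label{eq:absolute}
    1-L_2(z)=\frac{m_0^2}{z^2}\left(1+2\log2-m_0+\frac{m_1}2+2\sum_{\ell\geq2}\frac{(-1)^\ell\,m_\ell}{\ell^2-1}\right).
\end{equation}

\section{Proofs of the consequences and asymptotics}\label{sec:consequences}

\subsection{Proof of Proposition~\ref{prop:moments}}
All moments of $\Theta$ are finite, because $\Theta$ is at most the exit time of $W$ from the ball of radius $2$ around the origin. Put $\lambda=z^2/2$.

Let $d=2$. By~\eqref{eq:recurrence}, $m_\ell=\lambda/(\ell+1)+O(\lambda^2)$ uniformly in $\ell$, and $m_0^2/z^2=\frac\lambda2(1-\frac\lambda2)+O(\lambda^3)$. Partial fractions give
\[
    \sum_{\ell\geq2}\frac{(-1)^\ell}{(\ell-1)(\ell+1)^2}=\frac12-\frac{\pi^2}{24}.
\]
Hence~\eqref{eq:absolute} yields
\begin{align*}
    1-\E\,\eee^{-\lambda\Theta}&=\frac\lambda2\Bigl(1-\frac\lambda2\Bigr)\Bigl(1+2\log2+\lambda\Bigl(\frac14-\frac{\pi^2}{12}\Bigr)\Bigr)+O(\lambda^3)\\
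    &=\lambda\Bigl(\frac12+\log2\Bigr)-\frac{\lambda^2}2\Bigl(\frac14+\log2+\frac{\pi^2}{12}\Bigr)+O(\lambda^3).
\end{align*}
The two coefficients are the first two moments of $\Theta$, and the claim follows.

Let $d=3$. As $z\downarrow0$, we have $m_0\sim z^2/3$, $M\to1$ and $H_z\uparrow H_0$. So~\eqref{eq:threeM} gives $\E\,\Theta=\frac29(4-J(0))$. Put $s_i=\sin(\theta_i/2)$ and $w_i=\cos(\theta_i/2)$. Then $\eta_0(\dint\theta_i)=\dint s_i/(2s_i^2)$ and $1+\cos(\theta_1+\theta_2)=2(w_1w_2-s_1s_2)^2$, so that
\[
    J(0)=\int_0^1\int_{w_1}^1\Bigl(1-\frac{w_1w_2}{s_1s_2}\Bigr)^2\dint s_2\,\dint s_1.
\]
We expand the square, integrate over $s_2$, and substitute $s_1=\sin\beta$:
\begin{align*}
    J(0)&=\int_0^{\pi/2}\left((1-\cos\beta)\cos\beta-\frac{2\cos^2\beta}{\sin\beta}\bigl(\operatorname{artanh}(\sin\beta)-\sin\beta\bigr)+\frac{\cos^2\beta\,(1-\cos\beta)}{1+\cos\beta}\right)\dint\beta\\
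    &=\Bigl(1-\frac\pi4\Bigr)-2\Bigl(\frac{\pi^2}4-\frac{3\pi}4\Bigr)+\Bigl(4-\frac{5\pi}4\Bigr)=5-\frac{\pi^2}2.
\end{align*}
For the middle term we used that the integrals of $\operatorname{artanh}(\sin\beta)/\sin\beta$ and of $\sin\beta\operatorname{artanh}(\sin\beta)$ over $(0,\pi/2)$ are $\pi^2/4$ and $\pi/2$. Hence $\E\,\Theta=(\pi^2-2)/9$. \qed

\subsection{Proof of Proposition~\ref{prop:diameter}}
The formula for $\E R^p$ follows from Tonelli's theorem and the identity
\[
    \int_0^\infty z^{p-1}\eee^{-z^2/(2R^2)}\,\dint z=2^{p/2-1}\Gamma(p/2)R^p.
\]

Let $d=2$. By Poisson summation,
\[
    \sum_{k\in\mathbb Z}\eee^{-k^2/(2R^2)}=\sqrt{2\pi}\,R\sum_{k\in\mathbb Z}\eee^{-2\pi^2k^2R^2}\geq\sqrt{2\pi}\,R.
\]
Taking expectations, we obtain
\begin{equation}\label{eq:trapezoid}
    \sqrt{\frac\pi2}\;\E R\leq\frac12+\sum_{k\geq1}L_2(k).
\end{equation}
By~\eqref{eq:mittag}, $m_\ell$ is positive and decreasing in $\ell$. So the series in~\eqref{eq:absolute} is enclosed by any two consecutive partial sums. Evaluating it with the help of~\eqref{eq:recurrence} gives the following values, each with an error of less than $10^{-4}$:
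\[
\begin{array}{c|cccccc}
    k&1&2&3&4&5&6\\\hline
    L_2(k)&0.5722&0.1476&0.0271&0.0044&0.0007&0.0001
\end{array}
\]
Thus the first six terms add up to less than $0.7527$.

For the remaining terms, let $\tau$ be an independent exponential time of mean $2$, so that $L_2(z)=\P(R_\tau>z)$. By Jung's theorem, $\diam\mathcal K_\tau\geq\sqrt3R_\tau$. Fix three lines through the origin which form angles $\pi/3$ with each other. The projection of $\mathcal K_\tau$ onto one of them has length at least $\frac{\sqrt3}2\diam\mathcal K_\tau\geq\frac32R_\tau$. Therefore
\[
    L_2(z)\leq3L_1(3z/4)=3\cosh^{-2}(3z/4)\leq12\,\eee^{-3z/2},
\]
and $\sum_{k\geq7}L_2(k)<0.0005$. So the right-hand side of~\eqref{eq:trapezoid} is less than $1.2532$, whereas $\sqrt{\pi/2}>1.2533$. Hence $\E R<1$. Finally, $\diam\mathcal K\leq2R$. \qed

\subsection{Proof of Proposition~\ref{prop:long}}
Write
\[
    \eee^{\lambda_1t}q_t(a)=\tfrac1{\sqrt2}\,\partial_a\phi(a)\int_D\phi+\tilde q_t(a),\qquad
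    \eee^{\lambda_1t}h_t(a,b)=\tfrac12\,\partial_a\phi(a)\,\partial_b\phi(b)+\tilde h_t(a,b).
\]
By the eigenfunction expansion, both remainders are $O(\eee^{-t/C})$ for $t\geq1$, uniformly in $a$ and $b$. Combining this with~\eqref{eq:upper} for $t\leq1$, we get
\[
    |\tilde q_t(a)|\leq Ct^{-1/2}\eee^{-t/C},\qquad\int_0^\infty|\tilde h_t(a,b)|\,\dint t\leq C\|a-b\|^{-d}.
\]

Multiply the first formula of Theorem~\ref{theo:general} by $\eee^{\lambda_1T}$, and expand the $k$-th convolution into $2^{k+1}$ terms. The term in which all factors are constant in time equals
\[
    \frac{T^k}{k!}\Bigl(\int_D\phi\Bigr)^2\prod_{i=1}^k\frac{(\partial_{a_i}\phi(a_i))^2}2.
\]
For $T\geq1$, a term with exactly $l$ constant factors, $1\leq l\leq k$, is at most $CT^{l-1}\Lambda_k(\ba)$ in absolute value. The term without constant factors is at most $C\Lambda_k(\ba)$, since the convolution of the two factors $|\tilde q|$ is bounded. By Lemma~\ref{lem:integrable}, everything except the constant term for $k=d$ contributes $O(T^{d-1})$. This proves the first asymptotic formula. The constant $A_D$ is finite by the same lemma and positive by Hopf's lemma.

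For the bridge there are $k$ factors, and the constant term equals $\frac{T^{k-1}}{(k-1)!}\prod_i\frac12(\partial_{a_i}\phi(a_i))^2$. A term with exactly $l$ constant factors, $1\leq l<k$, is at most $CT^{l-1}$ times a cyclic shift of $\Lambda_k$. In the term without constant factors, one time variable is at least $T/k$, and the corresponding factor is bounded for $T\geq d$. So this term is at most a constant times the sum of the cyclic shifts of $\Lambda_k$. Multiplying by $(2\pi T)^{d/2}T/k$ and summing over $k$ gives the second formula.

For the unit ball, \eqref{eq:eigen} gives $\frac12(\partial_a\phi(a))^2=j^2/\sigma_d$ and $(\int_D\phi)^2=2\sigma_d/j^2$. The solid angles of the $2^d$ cones spanned by $\pm a_1,\dots,\pm a_d$ add up to $1$. Hence
\[
    A_D=\frac{j^{2d}}{2^d\,d!}\,\E\,|\det(V_1,\dots,V_d)|,
\]
where the $V_i$ are independent and uniform on $\Sph$. For a standard Gaussian $d\times d$ matrix, the expected absolute determinant equals $\prod_{i=1}^d\E\chi_i$ by Gram--Schmidt orthogonalization. By polar decomposition of the columns, it also equals $(\E\chi_d)^d\,\E\,|\det(V_1,\dots,V_d)|$. Inserting $\E\chi_i=\sqrt2\,\Gamma(\frac{i+1}2)/\Gamma(\frac i2)$ gives the stated value of $A_D$. \qed

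\appendix
\section{Auxiliary results}\label{sec:appendix}
Here we state the known results on which the proofs rely. The first is a form of \cite[Theorem~4.4]{LastPenrose}.

\begin{lemma}[Multivariate Mecke formula]\label{lem:mecke}
Let $\Pi$ be a Poisson process of rate $n$ on $(0,T)$. For every nonnegative measurable function $f$,
\[
    \E\sum_{\substack{s_1,\dots,s_k\in\Pi\\s_1<\dots<s_k}}f(s_1,\dots,s_k,\Pi)
    =n^k\int_{0<s_1<\dots<s_k<T}\E f\bigl(s_1,\dots,s_k,\Pi\cup\{s_1,\dots,s_k\}\bigr)\,\dint s_1\cdots\dint s_k.
\]
\end{lemma}

The next lemma combines the decomposition of Brownian motion into a bridge and a meander with L\'evy's uniform law for the bridge; see \cite[Chapter~XII]{RevuzYor}.

\begin{lemma}[Decomposition at the last zero]\label{lem:lastzero}
Let $X$ be a one-dimensional Brownian motion with $X_0=0$, and let $g$ be its last zero before time $t>0$. Then
\[
    \frac gt,\qquad\frac1g\int_0^g\ind\{X_s>0\}\,\dint s,\qquad\frac{|X_t|}{\sqrt{t-g}}
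\]
are independent. The first is arcsine distributed, the second is uniform on $(0,1)$, and the third has density $r\eee^{-r^2/2}$, $r>0$.
\end{lemma}

The first assertion of the next lemma is classical parabolic regularity. For the two-sided estimate, see \cite{Zhang,Song}.

\begin{lemma}[Dirichlet heat kernel]\label{lem:heat}
The kernel $p_t^D(x,y)$ is smooth on $(0,\infty)\times D\times D$ up to the boundary. For every $t_0>0$, the eigenfunction expansion of $\eee^{\lambda_1t}p_t^D$ converges uniformly for $t\geq t_0$, together with all spatial derivatives. Put $\delta(x):=\operatorname{dist}(x,\partial D)$. There is $C$ such that, for $0<t\leq1$ and $x,y\in\operatorname{int}D$,
\[
    \frac1C\,\eee^{-C\|x-y\|^2/t}\leq\frac{t^{d/2}\,p_t^D(x,y)}{\min\{1,\delta(x)\delta(y)/t\}}\leq C\,\eee^{-\|x-y\|^2/(Ct)}.
\]
\end{lemma}

The last lemma follows from the product formula and the recurrence relations for Bessel functions; see \cite[\S10.21, \S10.29]{DLMF}.

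\begin{lemma}[Ratios of Bessel functions]\label{lem:bessel}
Let $j_{\ell,i}$ be the $i$-th positive zero of $J_{\ell+d/2-1}$. Then $j_{\ell,i}$ increases with $\ell$, and
\begin{align}
    m_\ell(z)&=\sum_{i\geq1}\frac{2z^2}{z^2+j_{\ell,i}^2},\label{eq:mittag}\\
    m_\ell(z)&=\frac{z^2}{2\ell+d+m_{\ell+1}(z)}.\label{eq:recurrence}
\end{align}
\end{lemma}

\begin{thebibliography}{99}

\bibitem{CPS} W.~Cygan, H.~Panzo and S.~\v{S}ebek, Bounds on the size of the convex hull of planar Brownian motion and related inverse processes, arXiv:2307.09440.

\bibitem{Daniels} H.~E. Daniels, The covering circle of a sample from a circular normal distribution, \emph{Biometrika} 39 (1952), 137--143.

\bibitem{ElBachir} M.~El Bachir, \emph{L'enveloppe convexe du mouvement brownien}, PhD thesis, Universit\'e Paul Sabatier, Toulouse, 1983.

\bibitem{Eldan} R.~Eldan, Volumetric properties of the convex hull of an $n$-dimensional Brownian motion, \emph{Electron. J. Probab.} 19 (2014), no.~45.

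\bibitem{Feller} W.~Feller, The asymptotic distribution of the range of sums of independent random variables, \emph{Ann. Math. Statist.} 22 (1951), 427--432.

\bibitem{Goldman} A.~Goldman, Le spectre de certaines mosa\"iques poissoniennes du plan et l'enveloppe convexe du pont brownien, \emph{Probab. Theory Related Fields} 105 (1996), 57--83.

\bibitem{Imhof} J.-P. Imhof, On the range of Brownian motion and its inverse process, \emph{Ann. Probab.} 13 (1985), 1011--1017.

\bibitem{Jovalekic} M.~Jovaleki\'c, Lower bound for the diameter of planar Brownian motion, \emph{Bull. Math. Soc. Sci. Math. Roumanie} 64 (2021), 281--284.

\bibitem{Kplanar} Z.~Kabluchko, Coverage probability of the planar Brownian convex hull, arXiv:2609.21687.

\bibitem{Kgeneral} Z.~Kabluchko, Brownian convex hulls in arbitrary dimension: absorption and intersection probabilities, arXiv:2611.00381.

\bibitem{KZ} Z.~Kabluchko and D.~Zaporozhets, Intrinsic volumes of Sobolev balls with applications to Brownian convex hulls, \emph{Trans. Amer. Math. Soc.} 368 (2016), 8873--8899.

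\bibitem{KPS} D.~Kramer-Bang, H.~Panzo and S.~\v{S}ebek, Improved bounds on the inradius and inverse inradius process of the convex hull of planar Brownian motion, arXiv:2607.26944.

\bibitem{Kuiper} N.~H. Kuiper, Tests concerning random points on a circle, \emph{Indag. Math.} 22 (1960), 38--47.

\bibitem{LastPenrose} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{McRedmondXu} J.~McRedmond and C.~Xu, On the expected diameter of planar Brownian motion, \emph{Statist. Probab. Lett.} 130 (2017), 1--4.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{PanzoSocher} H.~Panzo and E.~Socher, Bounds on some geometric functionals of high dimensional Brownian convex hulls and their inverse processes, arXiv:2407.08712.

\bibitem{RevuzYor} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

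\bibitem{Rockafellar} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{SchneiderWeil} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

\bibitem{Song} R.~Song, Sharp bounds on the density, Green function and jumping function of subordinate killed BM, \emph{Probab. Theory Related Fields} 128 (2004), 606--628.

\bibitem{Takacs} L.~Tak\'acs, Expected perimeter length, \emph{Amer. Math. Monthly} 87 (1980), 142.

\bibitem{WadeXu} A.~R. Wade and C.~Xu, Convex hulls of random walks and their scaling limits, \emph{Stochastic Process. Appl.} 125 (2015), 4300--4320.

\bibitem{Zhang} Q.~S. Zhang, The boundary behavior of heat kernels of Dirichlet Laplacians, \emph{J. Differential Equations} 182 (2002), 416--430.

\end{thebibliography}

\end{document}
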